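\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\kind}[1]{K_3^{\mathrm{ind}}(#1)}
\newcommand{\an}[1]{\langle #1\rangle}

\title{The third homology of Chevalley groups over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

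\begin{document}

\begin{abstract}
Let $G$ be a simply connected Chevalley group over an infinite field $F$, with irreducible root system not of type $\ty{A}$ or $\ty{C}$. We prove that $\HH_3(G,\Z)$ is the indecomposable $K_3$ of $F$. This completes the degree three counterpart of Matsumoto's theorem for groups of rank at least two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and background}
Let $F$ be an infinite field and let $G$ be the group of $F$-points of a split, simple, simply connected algebraic group. Then $\HH_1(G,\Z)=0$, and Matsumoto \cite{Ma} determined $\HH_2(G,\Z)$ in 1969: it is $K_2(F)$ unless $G$ is symplectic. This article solves the corresponding problem in degree three, for the groups of rank at least two.

Two families have already been treated. For $n\geq 3$, theorems of Suslin \cite{Su2} and of Hutchinson and Tao \cite{HT} give
\[
\HH_3(\SL_n(F),\Z)\cong K_3(F)/\{-1\}\cdot K_2(F).
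\]
Schlichting and Sarwar \cite{SS} proved that $\HH_3(\Sp_{2n}(F),\Z)$ takes its stable value for all $n\geq 2$. The remaining root systems are
\[
\ty{B}_n\ (n\geq 3),\quad \ty{D}_n\ (n\geq 4),\quad \ty{E}_6,\quad \ty{E}_7,\quad \ty{E}_8,\quad \ty{F}_4,\quad \ty{G}_2,
\]
and we will call these systems, and their groups, \emph{admissible}. Our main result (Theorem \ref{thm:main}) is that for every admissible $G$ and every infinite field $F$ there is a natural isomorphism
\begin{equation}\label{eq:main}
\HH_3(G,\Z)\cong\kind{F},
\end{equation}
where $\kind{F}$ is the cokernel of $K_3^M(F)\to K_3(F)$. No prime is inverted and the characteristic is arbitrary. For example, $\HH_3(\ty{E}_8(\Q),\Z)\cong\Z/24$. In rank at least three we also show that the unstable $K$-group $\pi_3(\BB G^+)$ is $\kind{F}$ (Theorem \ref{thm:pi3}).

Hutchinson carries out a calculation in rank one \cite[Section 3]{H}. He lets $\SL_2$ act on a complex of points of the projective line. The first two stabilizers, a Borel subgroup and a torus, have the same homology, and the differential between them is given by the Weyl group. The outcome is that, once $2$ is inverted, the action of the units accounts for the whole difference between $\HH_3(\SL_2)$ and $K_3^{\mathrm{ind}}$. (For infinite fields this last statement goes back to Mirzaii \cite{Mir}.) Now if $\SL_2(F)$ is a long root subgroup of an admissible group $G$, the units act on it by inner automorphisms of $G$. So this difference disappears in $G$, which suggests (\ref{eq:main}).

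We let $G$ act on its building and use the resulting spectral sequence to show that one long root subgroup carries all of $\HH_3(G,\Z)$. The group $\ty{G}_2$, whose building is only a graph, needs a separate argument. To keep the prime $2$ we work with $\SL_3(F)$ and show that Milnor $K_3$ dies in $G$.

\begin{rem}
The closest earlier results concern orthogonal groups in characteristic not $2$. Asok and Fasel \cite[Corollary 4.3.4]{AF} proved that $KO_3(F)\cong\kind{F}$, and \cite{SS} extends this to local rings. Combined with homology stability (see \cite{SSo}), this essentially gives (\ref{eq:main}) for the even spin groups in the stable range. We do not use these results. To our knowledge $\HH_3(G,\Z)$ had not been determined over general infinite fields for any exceptional group, for $\Spin_7$, or for the spin groups in characteristic $2$.
\end{rem}

\begin{rem}
Goncharov and Kislinskyi \cite{GK} construct explicit cocycles for the second motivic Chern class of $G$, which relates $\HH_3(G,\Z)$ to the Bloch group. Asok, Hoyois and Wendt \cite{AHW} describe the third $\mathbb{A}^1$-homotopy sheaf of the classifying space of $\ty{G}_2$. Such sheaves do not determine the homology of the discrete group, as the case of $\SL_2$ shows \cite{HW}.
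\end{rem}

\subsection{Layout of the article}
Section \ref{sec:review} collects the results that we quote and constructs a homomorphism $\psi:\kind{F}\to\HH_3(G,\Z)$. Surjectivity of $\psi$ is proved in Section \ref{sec:high} for rank at least three and in Section \ref{sec:g2} for $\ty{G}_2$. Injectivity is proved in Section \ref{sec:inj}. Section \ref{sec:app} contains applications and examples. The appendix verifies a product formula used in the construction of $\psi$.

\subsection{Some notation}
Throughout, $F$ is an infinite field. We write $\HH_n(\Gamma)$ for the integral homology of a discrete group $\Gamma$, and $\HH_n(\Gamma,\Gamma')$ for the homology relative to a subgroup. From now on other coefficients follow a semicolon. The coinvariants of a $\Gamma$-module $M$ are denoted $M_\Gamma$, and $D$ is the diagonal subgroup of $\GL_2(F)$.

If $\Gamma_1$ and $\Gamma_2$ are perfect, the K\"unneth formula gives
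\begin{equation}\label{eq:kun}
\HH_n(\Gamma_1\times\Gamma_2)=\HH_n(\Gamma_1)\oplus\HH_n(\Gamma_2)\qquad(n=2,3).
\end{equation}

\section{Indecomposable $K_3$ and Chevalley groups}\label{sec:review}

\subsection{Indecomposable $K_3$}
By \cite[Corollary 5.2]{Su2}, the Hurewicz map $h:K_3(F)\to\HH_3(\SL(F))$ is surjective, with kernel $\{-1\}\cdot K_2(F)$. This kernel comes from $K_3^M(F)$, so for every $n$ we obtain a homomorphism
\[
\kappa:\HH_3(\SL_n(F))\to\HH_3(\SL(F))\to\kind{F}.
\]

\begin{thm}\label{thm:classical}\
\begin{enumerate}
\item \textup{(\cite{HT})} The map $\HH_3(\SL_n(F))\to\HH_3(\SL_{n+1}(F))$ is bijective for $n\geq 3$, and $\kappa:\HH_3(\SL_2(F))\to\kind{F}$ is surjective.
\item \textup{(\cite[Theorem 1.1]{SS})} The map $\HH_3(\Sp_2(F))\to\HH_3(\Sp_{2n}(F))$ is surjective for $n\geq 1$.
\item \textup{(\cite{Su1})} The map $\HH_2(D)\to\HH_2(\GL_2(F))$ is surjective.
\end{enumerate}
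\end{thm}

\begin{thm}[Levine \cite{Le}, Merkurjev--Suslin \cite{MS}]\label{thm:lms}
The map $\kind{F}\to\kind{\bar F}$ is injective. The torsion subgroup of $\kind{\bar F}$ is isomorphic to $\bigoplus_{\ell\neq\mathrm{char}(F)}\Q_\ell/\Z_\ell$.
\end{thm}

For $c\in F^\times$, the matrix $\lambda(c):=\mathrm{diag}(c,c,c^{-2})$ commutes with the upper left copy of $\SL_2(F)$ in $\SL_3(F)$. Thus each $x\in\HH_2(\SL_2(F))$ has a cross product $x\times\lambda(c)\in\HH_3(\SL_3(F))$.

\begin{lem}\label{lem:milnor}
The kernel of $\kappa:\HH_3(\SL_3(F))\to\kind{F}$ is generated by the classes $x\times\lambda(c)$.
\end{lem}

The proof is given in Appendix \ref{sec:product}.

\subsection{Chevalley groups}
Our reference is \cite{St}. Let $\Phi$ be a reduced irreducible root system with base $\Pi$, rank $r$ and Weyl group $W$. If there is only one root length, all roots count as long. We count $\ty{A}_1=\ty{C}_1$ and $\ty{B}_2=\ty{C}_2$ as being of type $\ty{C}$. Let $\bG$ be the simply connected Chevalley group scheme of type $\Phi$ and let $G=\bG(F)$. This group is perfect.

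Each root $\alpha$ gives an embedding $\varphi_\alpha:\SL_2(F)\to G$, whose image $G_\alpha$ contains the root group $U_\alpha$. Let $B=TU$ be the standard Borel subgroup. The torus $T$ is the direct product of the groups $\alpha^\vee(F^\times)$, $\alpha\in\Pi$. An element $t\in T$ acts on $G_\alpha$ as conjugation by $\mathrm{diag}(\alpha(t),1)$.

For $I\subset\Pi$, let $G_I$ be generated by the $G_\alpha$ with $\alpha\in I$. It is the direct product of the simply connected Chevalley groups $G_J$, where $J$ runs over the connected components of $I$ in the Dynkin diagram. The standard parabolic subgroup $P_I$ has Levi subgroup
\[
L_I=TG_I=G_I\rtimes T^I,\qquad T^I:=\prod_{\alpha\in\Pi\setminus I}\alpha^\vee(F^\times).
\]
We write $L_\alpha$ and $P_\alpha$ when $I=\{\alpha\}$.

\begin{thm}[Matsumoto \cite{Ma}; see also {\cite[Section 2]{HT}}]\label{thm:mat}
Let $\alpha$ be a long root. If $\Phi$ has type $\ty{C}$, then $\HH_2(G_\alpha)\to\HH_2(G)$ is bijective. Otherwise this map induces isomorphisms
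\[
K_2(F)\cong\HH_2(\SL_2(F))_{F^\times}\cong\HH_2(G).
\]
\end{thm}

\begin{lem}\label{lem:nbr}
In a connected Dynkin diagram not of type $\ty{C}$ or $\ty{G}_2$, every vertex $\alpha$ has a neighbour $\beta$ with $\an{\alpha,\beta^\vee}=-1$.
\end{lem}
\begin{proof}
By inspection, $\alpha$ has a neighbour which is at least as long as $\alpha$.
\end{proof}

\subsection{The homomorphism $\psi$}
From now on $\Phi$ is admissible. Every long root $\alpha$ then belongs to a base $\{\alpha,\beta\}$ of a subsystem of type $\ty{A}_2$ consisting of long roots. Such a pair gives a homomorphism $\varphi_{\alpha,\beta}:\SL_3(F)\to G$ extending $\varphi_\alpha$.

\begin{lem}\label{lem:perfect}
The elements $\varphi_{\alpha,\beta}(\lambda(c))$ lie in a perfect subgroup $Z_\alpha$ of $G$ which commutes with $G_\alpha$.
\end{lem}
\begin{proof}
Let $Z_\alpha$ be generated by the $G_\gamma$ with $\gamma$ orthogonal to $\alpha$. It is perfect. For such $\gamma$ and nonzero integers $i,j$, the vector $i\alpha+j\gamma$ is longer than $\alpha$ and so is not a root. Hence $Z_\alpha$ commutes with $G_\alpha$.

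Choose a base of $\Phi$ for which $\alpha$ is the highest root. Since $\Phi$ is not of type $\ty{A}$, the extended Dynkin diagram shows that exactly one element of this base is not orthogonal to $\alpha$. Therefore any element $\nu$ of the coroot lattice with $\an{\alpha,\nu}=0$ is an integral combination of coroots $\gamma^\vee$ with $\gamma$ orthogonal to $\alpha$. This applies to the cocharacter $\varphi_{\alpha,\beta}\circ\lambda=\alpha^\vee+2\beta^\vee$.
\end{proof}

\begin{prop}\label{prop:psi}
Let $\alpha$ be a long root. There is a unique homomorphism $\psi:\kind{F}\to\HH_3(G)$ with $\psi\circ\kappa=(\varphi_\alpha)_*$ on $\HH_3(\SL_2(F))$. It is natural in $F$. Its image is independent of $\alpha$, and equals the image of $(\varphi_{\alpha,\beta})_*$ for every pair $\alpha,\beta$ as above.
\end{prop}
\begin{proof}
By Lemma \ref{lem:perfect}, the image of $x\times\lambda(c)$ in $\HH_3(G)$ comes from $\HH_2(G_\alpha)\otimes\HH_1(Z_\alpha)=0$. By Lemma \ref{lem:milnor}, $(\varphi_{\alpha,\beta})_*$ therefore factors through $\kappa$. The remaining statements follow because $\kappa$ is already surjective on $\HH_3(\SL_2(F))$ and all long root subgroups $G_\alpha$ are conjugate.
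\end{proof}

\section{The third homology in rank at least three}\label{sec:high}

The first two subsections apply in every rank.

\subsection{The isomorphism $\HH_n(L)\cong\HH_n(P)$}
The following well-known statement extends the comparison of the torus and the Borel subgroup of $\SL_2$ in \cite[Section 3.2]{H}. We prove it with a device of Schlichting \cite{Sch}.

\begin{lem}\label{lem:levi}
Let $P=L\rtimes N$, with $N$ normal, be the Levi decomposition of the $F$-points of a parabolic subgroup of a split reductive group. Then $\HH_n(L)\cong\HH_n(P)$ for all $n$.
\end{lem}
\begin{proof}
It suffices to show that $\HH_p(L;\HH_q(N;k))=0$ for $q>0$ and every prime field $k$. Choose a central cocharacter $\nu$ of $L$ which is positive on the roots of $N$, and let $F^\times$ act through $\nu$. Then $N$ has a stable central series with quotients $F(m)$, $m\geq1$. Here $F(m)$ is the additive group of $F$, with $a$ acting as $a^m$.

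The homology of $F(m)$ with coefficients in $k$ vanishes in positive degrees unless $k\subset F$. In that case it is built from exterior and divided powers over $k$. So, by the Hochschild--Serre spectral sequence, $\HH_q(N;k)$ has a finite filtration by subquotients of modules
\[
F(m_1)\otimes_k\cdots\otimes_kF(m_j),\qquad j\geq1.
\]
On such a module $a$ acts as $\mu(a,\dots,a)$, where $\mu$ is additive in each of $d=\sum m_i$ variables.

Take $e$ larger than all the integers $d$ which occur. Since $F$ is infinite, there are $a_1,\dots,a_e\in F$ with $a_J:=\sum_{i\in J}a_i\neq0$ for all nonempty $J\subset\{1,\dots,e\}$. Put
\[
s=\sum_{J\neq\emptyset}(-1)^{|J|+1}\nu(a_J)\in\Z[L].
\]
By inclusion--exclusion $s$ annihilates each of the tensor products, so it acts nilpotently on $\HH_p(L;\HH_q(N;k))$. But $s$ has augmentation $1$ and is a combination of central elements, so it also acts as the identity.
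\end{proof}

\subsection{The complex $C_\bullet$}
Let $C_\bullet$ be the chain complex of the Tits building of $G$:
\[
C_p=\bigoplus_{|I|=r-1-p}\Z[G/P_I],\qquad 0\leq p\leq r-1.
\]
By the Solomon--Tits theorem (see \cite[Chapter 4]{AB}), its reduced homology is concentrated in degree $r-1$. This homology is the Steinberg module $\St\subset\Z[G/B]$, which has the $\Z$-basis $\{uA\}_{u\in U}$, where
\[
A=\sum_{w\in W}(-1)^{l(w)}wB.
\]
We thus have exact sequences
\begin{equation}\label{eq:st}
\HH_n(G;C_\bullet)\to\HH_n(G)\to\HH_{n-r}(G;\St).
\end{equation}
Shapiro's lemma and Lemma \ref{lem:levi} give a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{|I|=r-1-p}\HH_q(L_I)\Longrightarrow\HH_{p+q}(G;C_\bullet),
\end{equation}
in which $d^1$ is the alternating sum of the maps induced by inclusions.

For $\alpha\in\Pi$, identify $L_\alpha/TU_\alpha$ with $\mathbb{P}^1(F)$, so that the cosets of $1$ and of the reflection $s_\alpha$ are $\infty$ and $0$. Let $\St_\alpha$ be the kernel of the augmentation of $\Z[\mathbb{P}^1(F)]$. The next lemma is standard. Its first part is a case of a theorem of Reeder \cite{Re}; compare \cite{APS}.

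\begin{lem}\label{lem:reeder}
There is an $L_\alpha$-map $\St_\alpha\to\St$ sending $(\infty)-(0)$ to $A$, and it induces an isomorphism $\mathrm{Ind}_{L_\alpha}^{P_\alpha}\St_\alpha\cong\St$. Moreover $\HH_0(G;\St)=0$.
\end{lem}
\begin{proof}
Let $A'$ be the part of the sum $A$ indexed by those $w$ with $w^{-1}\alpha>0$. Then $TU_\alpha$ fixes $A'$, and $A=A'-s_\alpha A'$. The required map is the restriction of $g\cdot\infty\mapsto gA'$. The $U_\alpha$-translates of $(\infty)-(0)$ form a basis of $\St_\alpha$, and $U$ is the semidirect product of $U_\alpha$ and the unipotent radical of $P_\alpha$. So the induced map takes a basis to a basis.

Since $L_\alpha$ is doubly transitive on $\mathbb{P}^1(F)$, all the elements $(x)-(y)$ with $x\neq y$ have the same class $\epsilon$ in $\HH_0(L_\alpha;\St_\alpha)$. Three distinct points give $\epsilon+\epsilon=\epsilon$. Hence $A$, which generates $\St$, vanishes in $\HH_0(G;\St)$.
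\end{proof}

\subsection{Reduction to Levi subgroups}
For the rest of this section $r\geq3$.

\begin{prop}\label{prop:levi}
The images of the groups $\HH_3(L_I)$, $I\neq\Pi$, generate $\HH_3(G)$.
\end{prop}
\begin{proof}
By (\ref{eq:st}) and Lemma \ref{lem:reeder}, $\HH_3(G;C_\bullet)$ maps onto $\HH_3(G)$. So it is enough to show that $E^2_{p,q}=0$ in (\ref{eq:ss}) for $p\geq1$ and $q\leq2$.

For a functor $M$ from the subsets of $\Pi$ to abelian groups, form the complex with terms $\bigoplus_{|I|=r-1-p}M(I)$, $p\geq-1$. Call $M$ \emph{acyclic} if this complex is exact. If two terms of a short exact sequence of functors are acyclic, so is the third. Suppose that $M$ factors through $I\mapsto I\cap K$ for a fixed set $K$ with $|K|\leq2$. Then there is some $\gamma\in\Pi\setminus K$, and the maps $M(I)\to M(I\cup\{\gamma\})$ are bijective. So the complex is the cone of an isomorphism and $M$ is acyclic. We must show that $I\mapsto\HH_q(L_I)$ is acyclic for $q\leq2$.

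This is now clear for $q=0$, and also for $q=1$, since $\HH_1(L_I)=\bigoplus_{\alpha\notin I}F^\times$. Likewise $I\mapsto\bigwedge^2\HH_1(L_I)$ is acyclic. As $G_I$ is perfect and $L_I=G_I\rtimes T^I$, there is a natural exact sequence
\[
0\to M(I)\to\HH_2(L_I)\to{\textstyle\bigwedge^2}\HH_1(L_I)\to0,\qquad M(I):=\HH_2(G_I)_T.
\]
It remains to treat this functor $M$.

Let $J$ be connected and let $\alpha\in J$ have maximal length. Then
\begin{equation}\label{eq:M}
M(\{\alpha\})\to M(J)\quad\text{is bijective}.
\end{equation}
In type $\ty{C}$ this is immediate from Theorem \ref{thm:mat}. In the other types it follows from the same theorem, because $\alpha:T\to F^\times$ is surjective by Lemma \ref{lem:nbr}.

For an edge $e=\{\alpha,\beta\}$ of the Dynkin diagram, let $N_e$ be the kernel of $M(\{\alpha\})\oplus M(\{\beta\})\to M(e)$. We claim that the natural complex
\[
0\to\bigoplus_{e\subset I}N_e\to\bigoplus_{\alpha\in I}M(\{\alpha\})\to M(I)\to0
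\]
is exact. By (\ref{eq:kun}) we may assume that $I$ is connected, and so a tree. Fix $\alpha_0\in I$ of maximal length. If $e=\{\alpha,\beta\}$ and $\alpha$ is the end nearer to $\alpha_0$, then $\alpha$ is at least as long as $\beta$. By (\ref{eq:M}), $N_e$ then projects isomorphically onto $M(\{\beta\})$. Ordering the vertices by their distance from $\alpha_0$, we see that the first map is injective and that $M(\{\alpha_0\})$ is a complement to its image. The claim now follows from (\ref{eq:M}). The first two terms are acyclic functors of $I$, and hence so is $M$.
\end{proof}

\subsection{The third homology of a Levi subgroup}

\begin{lem}\label{lem:LI}
The group $\HH_3(L_I)$ is generated by the images of $\HH_3(T)$, of $\HH_3(L_\alpha)$ for $\alpha\in I$, and of $\HH_3(G_J)$ for the components $J$ of $I$.
\end{lem}
\begin{proof}
Consider the Hochschild--Serre spectral sequence of $G_I\subset L_I$. In total degree $3$ its $E^2$-terms are $\HH_3(T^I)$, a quotient of $\HH_3(G_I)=\bigoplus_J\HH_3(G_J)$, and
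\[
E^2_{1,2}=\bigoplus_J\HH_1(L_I/G_I;\HH_2(G_J)).
\]
Only the last needs attention. Fix $J$ and a root $\alpha\in J$ of maximal length. We will find a subgroup $R\subset T$, mapping isomorphically to $L_I/G_I$, for which
\[
\HH_1(R;\HH_2(G_\alpha))\to\HH_1(R;\HH_2(G_J))
\]
is surjective. No differential leaves the position $(1,2)$. So comparison with the spectral sequence of $G_\alpha\rtimes R\subset L_\alpha$ will finish the proof.

If $J$ has type $\ty{C}$, take $R=T^I$ and use Theorem \ref{thm:mat}. Otherwise choose $\beta\in J$ as in Lemma \ref{lem:nbr} and put
\[
R=\{t\cdot\beta^\vee(\alpha(t)):t\in T^I\}.
\]
Then $\alpha(R)=1$. Hence $R$ acts trivially on $\HH_2(G_\alpha)$ and on its quotient $\HH_2(G_J)$, and the map in question is the surjection $R\otimes\HH_2(G_\alpha)\to R\otimes\HH_2(G_J)$.
\end{proof}

\begin{lem}\label{lem:La}
Let $\alpha\in\Pi$ and let $\beta$ be as in Lemma \ref{lem:nbr}. The image of $\HH_3(L_\alpha)$ in $\HH_3(G)$ lies in the sum of the images of $\HH_3(T)$ and $\HH_3(G_{\{\alpha,\beta\}})$.
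\end{lem}
\begin{proof}
The subgroup $L'=G_\alpha\rtimes\beta^\vee(F^\times)$ of $G_{\{\alpha,\beta\}}$ is isomorphic to $\GL_2(F)$, with $T'=T\cap L'$ corresponding to $D$. Let $R$ be the product of the images of the cocharacters $\gamma^\vee+\an{\alpha,\gamma^\vee}\beta^\vee$ for $\gamma\in\Pi\setminus\{\alpha,\beta\}$. Then $\alpha(R)=1$, so $L_\alpha=L'\times R$ and $T=T'\times R$. The map $\HH_i(T')\to\HH_i(L')$ is split surjective for $i\leq1$, and surjective for $i=2$ by Theorem \ref{thm:classical}(3). By the K\"unneth formula, $\HH_3(L')$ and $\HH_3(T)$ generate $\HH_3(L_\alpha)$.
\end{proof}

\begin{thm}\label{thm:high}
If $\Phi$ is admissible of rank at least $3$, then $\psi$ is surjective.
\end{thm}
\begin{proof}
By the last three results, $\HH_3(G)$ is generated by the images of $\HH_3(T)$ and of the $\HH_3(G_J)$ with $J\neq\Pi$ connected.

We first remove $\HH_3(T)$ from this list. By the K\"unneth formula it is generated by the homology of the subtori $T\cap G_K$ with $|K|\leq3$. In view of (\ref{eq:kun}), this suffices when $r\geq4$. If $r=3$, then $\Phi=\ty{B}_3$. The long root subgroups generate a subgroup $\Spin_6(F)=\SL_4(F)$ containing $T$. By Theorem \ref{thm:classical}(1) its third homology comes from $G_J\cong\SL_3(F)$, where $J$ consists of the two long simple roots.

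We now show, by induction on $r$, that each $\HH_3(G_J)$ maps into the image of $\psi$.
\begin{enumerate}
\item If $J$ is admissible, its long roots are long in $\Phi$, and the inductive hypothesis applies.
\item If $J$ has type $\ty{C}_2$ or $\ty{C}_3$, its long roots are long in $\Phi$, and Theorem \ref{thm:classical}(2) applies.
\item If $J$ has type $\ty{A}$ and consists of short roots, then $\Phi$ is $\ty{B}_r$ or $\ty{F}_4$, and $J$ is contained in a subset as in (2).
\item If $J$ has type $\ty{A}$ and consists of long roots, Theorem \ref{thm:classical}(1) reduces us to $|J|\leq2$, and Proposition \ref{prop:psi} applies.\qedhere
\end{enumerate}
\end{proof}

\section{The third homology of $\ty{G}_2$}\label{sec:g2}

In this section $\Phi=\ty{G}_2$ and $\Pi=\{\alpha,\gamma\}$, with $\alpha$ long and $\gamma$ short. Both $L_\alpha$ and $L_\gamma$ are isomorphic to $\GL_2(F)$. Since $\bG$ is also adjoint, the map $(\alpha,\gamma):T\to F^\times\times F^\times$ is bijective. Let $S\cong\SL_3(F)$ be the subgroup generated by the long root subgroups. It contains $L_\alpha$.

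\subsection{The group $\HH_1(G;\St)$}
The next proof uses the pairing on $\St$ which counts common chambers. For general linear groups this pairing was exploited by Galatius, Kupers and Randal-Williams \cite{GKRW}.

\begin{prop}\label{prop:h1}
$\HH_1(G;\St)=0$.
\end{prop}
\begin{proof}
Tensor the exact sequence $0\to\St\to C_1\to C_0\to\Z\to0$ with $\St$. The resulting long exact sequences show that it suffices to prove that the maps
\begin{align*}
d_1&:\HH_1(G;C_1\otimes\St)\to\HH_1(G;C_0\otimes\St),\\
d_0&:\HH_0(G;\St\otimes\St)\to\HH_0(G;C_1\otimes\St)
\end{align*}
are surjective. As a $B$-module, $\St$ is induced from the trivial $T$-module $\Z A$. With Shapiro's lemma and Lemma \ref{lem:reeder} we get
\[
\HH_q(G;C_1\otimes\St)=\HH_q(T),\qquad
\HH_q(G;C_0\otimes\St)=\bigoplus_{\beta\in\Pi}\HH_q(L_\beta;\St_\beta).
\]
Up to sign, the components of $d_1$ are induced by $1\mapsto(\infty)-(0)$.

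The definition of $\St_\beta$ and Lemma \ref{lem:levi} give an exact sequence
\[
\HH_2(T)\to\HH_2(L_\beta)\to\HH_1(L_\beta;\St_\beta)\to T\to\HH_1(L_\beta).
\]
The first map is surjective by Theorem \ref{thm:classical}(3), so $\HH_1(L_\beta;\St_\beta)\cong\beta^\vee(F^\times)\subset T$. Under this identification the map induced by $1\mapsto(\infty)-(0)$ is
\[
t\mapsto t\cdot s_\beta(t)^{-1}=\beta^\vee(\beta(t)).
\]
Since $(\alpha,\gamma)$ is surjective, so is $d_1$.

The isomorphism $\HH_0(G;C_1\otimes\St)\cong\Z$ sends $gB\otimes z$ to the coefficient of $gB$ in $z$. Let $u\in U$ have nonzero coordinates at both simple roots. If $uwB=w'B$, then $w=w'$ and $u\in wUw^{-1}$. This forces $w^{-1}\alpha>0$ and $w^{-1}\gamma>0$, so $w=1$. Thus $B$ is the only chamber common to $A$ and $uA$, and $d_0(A\otimes uA)=1$.
\end{proof}

\begin{cor}\label{cor:amalgam}
The image of $\HH_3(G)$ in $\HH_3(G,S)$ is contained in the image of $\HH_3(L_\gamma,T)$.
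\end{cor}
\begin{proof}
An edge is a fundamental domain for the action on the building, so $\HH_*(G;C_\bullet)=\HH_*(P_\alpha*_BP_\gamma)$. By Lemma \ref{lem:levi} this is the homology of $\Gamma=L_\alpha*_TL_\gamma$. By (\ref{eq:st}) and Proposition \ref{prop:h1}, $\HH_3(\Gamma)\to\HH_3(G)$ is surjective. The map $\HH_3(\Gamma)\to\HH_3(G,S)$ factors through $\HH_3(\Gamma,L_\alpha)$, which is $\HH_3(L_\gamma,T)$ by excision.
\end{proof}

\subsection{The short root Levi subgroup}
We use the octonion model of $G$; see \cite[Chapters 1 and 2]{SV}. Let $Q=M_2(F)$, with matrix units $E_{ij}$ and adjugate $x\mapsto\bar x$. Then $G$ is the automorphism group of $\Oct=Q\oplus Q$ with the product
\[
(x,y)(u,v)=(xu+\bar vy,\ vx+y\bar u).
\]
We identify $Q$ with $Q\oplus0$. Put
\[
M=\{(a,b)\in\GL_2(F)^2:\det a=\det b\},\qquad M'=\{(a,b)\in M:a\in D\}.
\]
There is a homomorphism $\pi:M\to G$, whose kernel consists of the pairs $(a,a)$ with $a$ scalar, given by
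\[
\pi(a,b)(x,y)=(axa^{-1},\,bya^{-1}).
\]
We take $T$ to be the image of the pairs of diagonal matrices. Its nonzero weights on $\Oct$ are the six short roots. We choose $\Pi$ so that $\gamma$ is the weight of $E_{12}\in Q$. Then $G_\gamma=\pi(\SL_2(F)\times1)$, and $\pi(M')$ is the Levi subgroup belonging to the long roots orthogonal to $\gamma$. The group $S$ is the stabilizer of the idempotent $E_{11}\in Q$. As an $S$-module $\Oct\cong F^2\oplus V\oplus V^*$, where $V$ is the standard representation.

The idea of the next proof is to trade one factor of $M$ for the diagonal. A similar use of the two factors of $\Spin(4)$ occurs in the study of orthogonal groups in \cite{DPS}.

\begin{prop}\label{prop:short}
The map $\HH_3(L_\gamma,T)\to\HH_3(G,S)$ is zero.
\end{prop}
\begin{proof}
Define maps of pairs $\iota,\delta:(\GL_2(F),D)\to(M,M')$ by
\[
\iota(g)=(g,\mathrm{diag}(\det g,1)),\qquad\delta(g)=(g,g).
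\]
Then $\pi\iota$ is an isomorphism onto $(L_\gamma,T)$, and $\pi(M')\subset S$.

\emph{Step 1: $\iota_*=\delta_*$ on $\HH_3(\GL_2(F),D)$.}
Both maps are sections of the first projection $(M,M')\to(\GL_2(F),D)$. So it suffices to show that this projection is injective on $\HH_3$. It has kernel $\SL_2(F)$, and gives a spectral sequence
\[
E^2_{p,q}=\HH_p(\GL_2(F),D;N_q)\Longrightarrow\HH_{p+q}(M,M'),\qquad N_q=\HH_q(\SL_2(F)),
\]
in which $\GL_2(F)$ acts on $N_q$ through the determinant. Clearly $E^2_{0,3}=E^2_{2,1}=0$. Since $\SL_2(F)$ is perfect, $\HH_p(\GL_2(F);N_2)=\HH_p(F^\times;N_2)$ for $p\leq1$. Since $\det:D\to F^\times$ is split, $\HH_p(D;N_2)\to\HH_p(\GL_2(F);N_2)$ is bijective for $p=0$ and surjective for $p=1$. So $E^2_{1,2}=0$ also, as required.

It remains to show that $\pi\delta$ induces the zero map to $\HH_3(G,S)$.

\emph{Step 2: conjugation by an element of $S$.}
The group $\pi\delta(\GL_2(F))$ fixes $(0,1)\in\Oct$, which is not a scalar and has square $1$. The two cocharacters
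\[
t\mapsto\pi\delta(\mathrm{diag}(t,1))\quad\text{and}\quad\nu:t\mapsto\pi(1,\mathrm{diag}(t,t^{-1}))
\]
both have weights $0,0,0,0,1,1,-1,-1$ on $\Oct$. Hence both have weights $1,0,-1$ on $V$, and they are conjugate in $S$.

Conjugation by $S$ acts trivially on $\HH_3(G,S)$. We may therefore replace $\pi\delta$ by a conjugate $\rho$ with $\rho(D)=\nu(F^\times)$. The image of $\rho$ fixes a nonscalar element $j$ with $j^2=1$. Since the fixed algebra of $\nu(F^\times)$ is $Q$, we have $j\in Q$.

\emph{Step 3: conjugation by an element of $G_\gamma$.}
Let $z\in G_\gamma$. It commutes with $\rho(D)$, so $z\rho z^{-1}$ is again a map of pairs $(\GL_2(F),D)\to(G,S)$. Let $\xi\in\HH_3(\GL_2(F),D)$. The usual chain homotopy for conjugation shows that $(z\rho z^{-1})_*\xi-\rho_*\xi$ is, up to sign, the image of the cross product $\rho_*(\partial\xi)\times z$. This comes from $\HH_2(\rho(D))\otimes\HH_1(G_\gamma)=0$. Thus we may replace $j$ by any conjugate under $\SL_2(F)$, without changing $\rho|_D$ or $\rho_*$.

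Suppose that $\mathrm{char}(F)\neq2$. Then $(1+j)/2$ is an idempotent of rank one, and we may assume that it is $E_{11}$. The image of $\rho$ now lies in $S$, so $\rho_*=0$.

Suppose that $\mathrm{char}(F)=2$. Then $1+j$ is a nonzero nilpotent matrix, and we may assume that it spans $FE_{12}$. For a base in which $\gamma$ is dominant, this line is a highest weight line. Its stabilizer is therefore a maximal parabolic subgroup $P$ with Levi subgroup $\pi(M')$. So $\rho_*$ factors through $\HH_3(P,\pi(M'))$, which is zero by Lemma \ref{lem:levi}.
\end{proof}

\begin{thm}\label{thm:g2}
If $\Phi=\ty{G}_2$, then $\psi$ is surjective.
\end{thm}
\begin{proof}
By Corollary \ref{cor:amalgam} and Proposition \ref{prop:short}, $\HH_3(S)\to\HH_3(G)$ is surjective. Now apply Proposition \ref{prop:psi}.
\end{proof}

\section{The isomorphism $\kind{F}\cong\HH_3(G)$}\label{sec:inj}

Let $\Phi$ be any admissible root system, and fix a long root $\alpha$.

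\subsection{The adjoint representation}

\begin{lem}\label{lem:ad}
The kernel of $\psi$ is a torsion group.
\end{lem}
\begin{proof}
A representation $E$ of a perfect group $\Gamma$, of finite dimension over $F$, gives a homomorphism $\Gamma\to\SL(F)$ and hence a map $E_\sharp:\HH_3(\Gamma)\to\kind{F}$. By (\ref{eq:kun}) we have $(E\oplus E')_\sharp=E_\sharp+E'_\sharp$. By Lemma \ref{lem:levi} for special linear groups, $E_\sharp$ depends only on the composition factors of $E$.

Let $E$ be the standard representation of $\SL_2(F)$, so that $E_\sharp=\kappa$. The representation $E\otimes E$ is the restriction to the diagonal of a representation of $\SL_2(F)\times\SL_2(F)$ which restricts to $E\oplus E$ on each factor. By (\ref{eq:kun}), $(E\otimes E)_\sharp=4\kappa$.

Since $\alpha$ is long, the weights of $\alpha^\vee$ on the Lie algebra $\mathfrak{g}$ lie between $-2$ and $2$. The weights $\pm2$ occur once each and $0$ occurs at least twice. Comparing characters, $\mathfrak{g}|_{G_\alpha}$ has the same composition factors as $(E\otimes E)\oplus E^m\oplus F^n$ for some $m,n\geq0$. Therefore $\mathfrak{g}_\sharp\circ\psi\circ\kappa=(m+4)\kappa$, and $m+4$ annihilates the kernel of $\psi$.
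\end{proof}

\subsection{Roots of unity}
We need the following comparison theorem; see \cite[Sections 1 and 2]{FM}.

\begin{thm}[Friedlander--Mislin]\label{thm:fm}
Let $k=\bar{\mathbb{F}}_p$, let $\ell\neq p$ be prime, and fix an embedding of the Witt vectors of $k$ in $\C$. For split reductive group schemes $\mathbf{H}$ over $\Z$ there are isomorphisms
\[
\HH_*(\mathbf{H}(k);\Z/\ell^n)\cong\HH_*(\BB\mathbf{H}(\C);\Z/\ell^n),
\]
where $\mathbf{H}(\C)$ has its usual topology. They are compatible with change of coefficients and with homomorphisms of group schemes over $\Z$.
\end{thm}

\begin{lem}\label{lem:mu}
Let $F$ be algebraically closed and let $\ell\neq\mathrm{char}(F)$ be prime. Then $\alpha^\vee$ induces a nonzero map $\Z/\ell\cong\HH_3(\mu_\ell)\to\HH_3(G)$.
\end{lem}
\begin{proof}
Suppose not. Then the map to $\HH_3(\bG(R))$ is already zero for some finitely generated subring $R\subset F$ containing $\mu_\ell$ and $1/\ell$. The residue fields of $R$ at maximal ideals are finite, and $\mu_\ell$ injects into them. So we may assume that $F=\bar{\mathbb{F}}_p$ with $p\neq\ell$.

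The groups $F^\times$ and $G$ are now locally finite. For such groups the $\ell$-primary part of $\HH_3$ is $\HH_4(-;\Q_\ell/\Z_\ell)$. By Theorem \ref{thm:fm}, the $\ell$-primary part of $\alpha^\vee_*:\HH_3(F^\times)\to\HH_3(G)$ is identified with the composite
\[
\HH_4(\BB\C^\times;\Q_\ell/\Z_\ell)\to\HH_4(\BB\SL_2(\C);\Q_\ell/\Z_\ell)\to\HH_4(\BB\bG(\C);\Q_\ell/\Z_\ell).
\]
The first map is bijective, since $c_2$ restricts to $-c_1^2$. The second is bijective, since $\bG(\C)$ is $2$-connected and a long root subgroup induces an isomorphism on $\pi_3$ \cite{BS}. As $\HH_3(\mu_\ell)\to\HH_3(F^\times)$ is injective, we have a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $F$ be an infinite field. Let $G$ be the simply connected Chevalley group over $F$ of an irreducible root system which is not of type $\ty{A}$ or $\ty{C}$. Then
\[
\psi:\kind{F}\to\HH_3(G)
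\]
is an isomorphism.
\end{thm}
\begin{proof}
Surjectivity is Theorems \ref{thm:high} and \ref{thm:g2}. For injectivity we may assume that $F$ is algebraically closed, by naturality and Theorem \ref{thm:lms}. If the kernel is nonzero, then by Lemma \ref{lem:ad} it contains an element of prime order $\ell$. By Theorem \ref{thm:lms}, $\ell\neq\mathrm{char}(F)$ and the kernel contains every element of order $\ell$ of $\kind{F}$. But $\HH_3(\mu_\ell)\to\HH_3(G)$ factors through $\HH_3(G_\alpha)$, and hence through $\psi$. So this map is zero, contrary to Lemma \ref{lem:mu}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bloch--Wigner sequences and stability}
Suslin's description \cite[Theorem 5.2]{Su2} of $\kind{F}$ in terms of the Bloch group $\mathcal{B}(F)$ gives:

\begin{cor}
For admissible $G$ there is a natural exact sequence
\[
0\to\mathrm{Tor}(\mu_F,\mu_F)^\sim\to\HH_3(G)\to\mathcal{B}(F)\to0.
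\]
The first term is the nontrivial extension of $\mathrm{Tor}(\mu_F,\mu_F)$ by $\Z/2$, or is $\mathrm{Tor}(\mu_F,\mu_F)$ itself in characteristic $2$.
\end{cor}

\begin{cor}
The standard inclusions of split simply connected groups
\[
\ty{G}_2\subset\Spin_7\subset\Spin_8\subset\ty{F}_4\subset\ty{E}_6\subset\ty{E}_7\subset\ty{E}_8
\]
and $\Spin_n\subset\Spin_{n+1}$, $n\geq7$, induce isomorphisms on $\HH_3$ of the groups of $F$-points. The map $\HH_3(\Spin_6(F))\to\HH_3(\Spin_7(F))$ is surjective, and its kernel is the image of $K_3^M(F)$.
\end{cor}
\begin{proof}
Each inclusion identifies a long root subgroup with a long root subgroup, and so commutes with $\psi$. For $\Spin_6=\SL_4$, the map is $\psi\circ\kappa$ by Theorem \ref{thm:classical}(1).
\end{proof}

In particular, the bound $n\geq7$ cannot be improved when $F=\C$.

\subsection{Unstable $K_3$}
The group $\pi_3(\BB G^+)$ is the third homology of the universal central extension of $G$, which is the Steinberg group of $\Phi$ over $F$.

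\begin{thm}\label{thm:pi3}
If $G$ is admissible of rank at least $3$, then $\pi_3(\BB G^+)\cong\kind{F}$.
\end{thm}
\begin{proof}
We show that the Hurewicz map of $\BB G^+$ is bijective in degree $3$. For any simply connected space this map is surjective, and its kernel is generated by the composites $x\circ\eta$, where $x\in\pi_2$ and $\eta$ is the Hopf map \cite{JW}.

Choose a subsystem of type $\ty{A}_3$ consisting of long roots. It gives a map $Y:=\BB\SL_4(F)^+\to\BB G^+$, which is surjective on $\pi_2$ by Theorem \ref{thm:mat}. So the Hurewicz kernel of $\BB G^+$ is the image of that of $Y$. By \cite{Sch}, $\HH_i(\SL_n(F),\SL_{n-1}(F))=0$ for $i<n$. Hence $Y\to\BB\SL(F)^+$ is $4$-connected. Thus $\pi_3(Y)=K_3(F)$, and the Hurewicz kernel of $Y$ is $\{-1\}\cdot K_2(F)$. It now suffices to prove that $K_2(F)\cdot K_1(F)$ maps to zero in $\pi_3(\BB G^+)$.

Whitehead products of elements of $\pi_2$ vanish in the $H$-space $\BB\SL(F)^+$, hence in $Y$, and hence in $\BB G^+$. Let $X$ be any of these three spaces and let $x:S^2\to X$. The evaluation fibration gives an exact sequence
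\[
\pi_2(X)\to\pi_3(X)\to\pi_1(\mathrm{Map}(S^2,X),x)\to0,
\]
whose first map is, up to sign, the Whitehead product with $x$ \cite{GW}. This map is therefore zero. So each $f:S^2\times S^1\to X$ has an invariant $d(f)\in\pi_3(X)$. It is natural in $X$, and it vanishes if $f$ extends over $S^2\times D^2$.

Let $x\in\pi_2(\BB\SL_2(F)^+)$, with image $\bar x\in K_2(F)$, and let $c\in F^\times$. Together $x$ and $\lambda(c)$ define a map $f:S^2\times S^1\to Y$. Since $\BB\SL(F)^+$ is a retract of $\BB\GL(F)^+$, formula (\ref{eq:loday}) of the appendix shows that $d(f)=\pm\bar x\cdot\{c\}$. By Lemma \ref{lem:perfect}, the composite of $f$ with $Y\to\BB G^+$ factors up to homotopy through a product map $S^2\times S^1\to\BB G_\alpha^+\times\BB Z_\alpha^+$. As $\BB Z_\alpha^+$ is simply connected, it extends over $S^2\times D^2$. Hence $\bar x\cdot\{c\}$ maps to zero.
\end{proof}

\begin{rem}
We have not determined $\pi_3(\BB G^+)$ for $\ty{G}_2$, which contains no subsystem of type $\ty{A}_3$. The motivic calculation in \cite{AHW} suggests that there is additional $3$-torsion in this case.
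\end{rem}

\subsection{Split real groups}
Milnor \cite{Mi} conjectured that, with finite coefficients, the homology of a Lie group made discrete is the homology of its classifying space.

\begin{cor}
Let $\bG$ be admissible and let $\ell$ be prime. Then Milnor's map
\[
\HH_3(\bG(\R);\Z/\ell)\to\HH_3(\BB\bG(\R)^{\mathrm{top}};\Z/\ell)
\]
is an isomorphism.
\end{cor}
\begin{proof}
The map is surjective by \cite[Theorem 1]{Mi}. By \cite{Su3}, $K_3(\R)$ is divisible and the torsion subgroup of $K_2(\R)$ has order $2$. By Theorems \ref{thm:mat} and \ref{thm:main}, the source is therefore $\Z/2$ if $\ell=2$ and is zero otherwise. The Lie group $\bG(\R)$ is connected with fundamental group $\Z/2$, so the target is nonzero when $\ell=2$.
\end{proof}

\subsection{Some examples}
In both examples $\bG$ is admissible.

\begin{exa}
Let $F$ be a number field with $r_2$ complex places, and let $w_2(F)$ be the order of $\HH^0(F,\Q/\Z(2))$. The calculation of $\kind{F}$ in \cite{Le,MS} gives
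\[
\HH_3(\bG(F))\cong\Z^{r_2}\oplus\Z/w_2(F).
\]
\end{exa}

\begin{exa}
In particular $\HH_3(\bG(\Q))\cong\Z/24$. By Theorem \ref{thm:main}, the kernel of $\HH_3(\SL_2(F))\to\HH_3(\bG(F))$ is exactly the kernel of $\kappa$, which is the group studied in \cite{H}. For $F=\Q$ it is not finitely generated: after inverting $2$ it is $\bigoplus_p\Z[\frac12]/(p+1)$, summed over all primes \cite{HQ}.
\end{exa}

\appendix

\section{A product formula in $\HH_3(\SL_3(F))$}\label{sec:product}

\begin{proof}[Proof of Lemma \ref{lem:milnor}]
Let $x\in\HH_2(\SL_2(F))=\pi_2(\BB\SL_2(F)^+)$ have image $\bar x\in K_2(F)$, and let $c\in F^\times$. Each homomorphism $\sigma:\SL_2(F)\times\Z\to\GL(F)$ determines a map
\[
S^2\times S^1\xrightarrow{\ x\times1\ }\BB\SL_2(F)^+\times S^1\to\BB\GL(F)^+.
\]
Let $[\sigma]$ be its class in the abelian group $[S^2\times S^1,\BB\GL(F)^+]$, whose addition is induced by direct sum. Let $p_1,p_2$ be the projections of $S^2\times S^1$, and let $q:S^2\times S^1\to S^3$ be the collapse map.

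Put $\sigma_1(g,n)=c^ng\in\GL_2(F)$ and $\sigma_2(g,n)=c^{-2n}\in\GL_1(F)$. The first is the tensor product of the standard representation with the character $n\mapsto c^n$. Loday's definition \cite{Lo} of the product in $K$-theory therefore reads
\[
(\bar x\cdot\{c\})\circ q=[\sigma_1]-\bar x\circ p_1-2\{c\}\circ p_2.
\]
Since $[\sigma_2]=-2\{c\}\circ p_2$, we obtain
\begin{equation}\label{eq:loday}
[\sigma_1\oplus\sigma_2]=(\bar x\cdot\{c\})\circ q+\bar x\circ p_1.
\end{equation}

Evaluate both sides on the fundamental class. The left side gives $x\times\lambda(c)$. The right side gives $h(\bar x\cdot\{c\})$, because $q_*$ vanishes in degrees $1$ and $2$ and $(p_1)_*$ vanishes in degree $3$. The maps $\HH_3(\SL_3(F))\to\HH_3(\SL(F))\to\HH_3(\GL(F))$ are respectively bijective and split injective. Hence
\[
x\times\lambda(c)=h(\bar x\cdot\{c\})\quad\text{in }\HH_3(\SL_3(F))=\HH_3(\SL(F)).
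\]
The kernel of $\kappa$ on this group is $h(K_2(F)\cdot K_1(F))$, and every element of $K_2(F)$ is of the form $\bar x$. The lemma follows.
\end{proof}

\end{document}
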